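# Optimal Alignment of Gaussian Point Clouds Without Matching Their Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aligning two point clouds that differ by an unknown rotation and an unknown relabelling is a basic task in unsupervised learning. Consider $n$ Gaussian points in $\mathbb R^d$ with correlation $\rho$. Existing guarantees for the rotation either require vanishing noise or rely on recovering the relabelling, which needs $\rho^2d\gtrsim\log n$. We determine the sharp information-theoretic threshold for recovering the rotation throughout the range $1\ll d\ll n$. For $n\ge d^3$ it is $\rho^2d=2\log d$, however large $n$ is. Below the threshold no estimator is correlated with the rotation and no test detects that the clouds are dependent. We also treat a Gaussian matrix whose rows and columns are both shuffled. There, a power step recovers the short side exactly at the corresponding threshold, even where the long side cannot be matched.

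## 1 Introduction

Two data sets often describe the same objects in different coordinates and in a different order. Examples include word embeddings in two languages (Conneau et al., 2018) and two scans of one shape (Besl and McKay, 1992). Undoing both transformations is known as the Procrustes–Wasserstein problem (Grave et al., 2019). The change of coordinates is often the main target, because it also applies to points outside the sample.

The usual methods alternate between matching the points and fitting a rotation. They are studied in a planted model where $n$ standard Gaussian vectors in $\mathbb R^d$ are rotated, perturbed so that their correlation drops to $\rho$, and shuffled. Even et al. (2024) raised the question of the information-theoretic limits for the rotation in this model. They showed that it can be recovered when $\rho\to1$, fast enough if $d\ll\log n$.

When $n\gg d$, the matching is by far the larger unknown. For small $\rho$, recovering it requires $\rho^2d\ge(2-o(1))\log n$, even if the rotation is given (Wang et al., 2022). No method that first finds the matching can go below this level.

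Braun and Tyagi (2022) met a similar obstacle when clustering very unbalanced bipartite graphs. They give up on the labels of the long side, aggregate over that side through a hollowed Gram matrix, and refine with a power method. Their lower bound averages over the unrecoverable labels and separates a few informative ones from the bulk. Our approach to alignment has parallels with this strategy, with the matching in the role of the long side, and our refinement for permutations adapts their power step.

### 1.1 Main contributions

Throughout, $d\to\infty$ and $n/d\to\infty$.

- We find the sharp threshold for recovering the rotation (Theorems 1 and 3). With $n=d^\beta$, it is $\rho^2d=s_*$, where
$$
\frac{s_*}{\log d}=\begin{cases}2,&\beta\ge3,\\ 2\big(\sqrt{2\beta-2}-\sqrt{\beta-2}\big)^2,&2\le\beta\le3,\\ 2\beta,&\beta\le2.\end{cases}
$$
The only other requirement is $n\rho^2/d\to\infty$, which is needed even when the matching is known. For $\beta>2$ the threshold lies strictly below the matching threshold. The exponent $\beta$ may tend to infinity.

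- We show that $s_*$ is also the sharp threshold for detecting dependence between the two clouds when $n\log n\gg d^2$.

- We obtain the analogous thresholds when the rotation is a permutation of the coordinates. This is the problem of aligning two correlated $n\times d$ matrices. For $n\ge d^{1+\Omega(1)}$, detection, partial recovery and exact recovery of the column permutation share one threshold (Theorem 2). It equals $\rho^2d=(1+o(1))\log d$ when $n\ge d^{3/2}$.

These results are information-theoretic. Our procedures are not polynomial in $d$.

### 1.2 Related work

The closest work is Even et al. (2024). With $\sigma^2=(1-\rho^2)/\rho^2$, they recover the rotation if $\sigma\to0$ when $\log n\ll d$ and $d\log d\ll n$, and if $\sigma\ll d^{-1/2}$ when $d\ll\log n$. Their low-dimensional estimator already avoids the matching, by comparing numbers of points in cones. For $n\ge d^3$ we allow $\sigma^2$ up to $(1-o(1))d/(2\log d)$, and show that this is optimal.

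Most other results concern the matching. Wang et al. (2022) found its thresholds for $d=o(\log n)$. Niu et al. (2026) study it in high dimension and give an efficient algorithm at constant correlation. For a known rotation, see Dai et al. (2019), Kunisky and Niles-Weed (2022) and Wee et al. (2026). The last of these shows that, in high dimension, not even a positive fraction of the points can be matched below $\rho^2d=2\log n$.

With a known rotation, detection is the broken sample problem (Bai and Hsing, 2005; Jiao et al., 2025), and its threshold is $\rho^2d\asymp1$ (Elimelech and Huleihel, 2023). Counting large inner products was proposed for that problem by Tamir (2022). With an unknown rotation, Li (2025) gives low-degree evidence that detection is computationally hard when $\rho\to0$. To our knowledge, the information-theoretic threshold was not known.

Hollowed Gram matrices were used for bipartite graphs by Florescu and Perkins (2016) and Ndaoud et al. (2022). The cycle expansion in our lower bound is standard (Wu et al., 2023; Elimelech and Huleihel, 2023). So is truncating the likelihood at large overlaps (see, e.g., Perry et al., 2020).

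### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\hat x=x/\|x\|$. The standard Gaussian tail is $\bar\Phi$. The orthogonal group is $O(d)$, and $\mathfrak S_d\subset O(d)$ is the group of permutation matrices. Positive constants $c,C$ may change from line to line and may depend on parameters declared fixed. Inequalities are meant for $d$ large enough, and "w.h.p." means with probability tending to one.

## 2 The statistical framework

The model has the following parameters.

- A group $G$, either $O(d)$ or $\mathfrak S_d$, and an unknown $Q^*\in G$.
- An unknown permutation $\pi^*$ of $[n]$.
- A known correlation $\rho\in[0,1)$.

With $x_i,z_i$ independent $N(0,I_d)$ vectors, we observe the matrices $X,Y\in\mathbb R^{n\times d}$ whose rows are $x_i$ and $y_j$, where
$$
y_{\pi^*(i)}=\rho\,Q^*x_i+\sqrt{1-\rho^2}\,z_i .
$$
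Let $\mathbb P_Q$ be the law of $(X,Y)$ when $Q^*=Q$ and $\pi^*$ is uniform. Let $\mathbb P_1$ be the law when, in addition, $Q^*$ follows the Haar measure $\mu$ of $G$. Under $\mathbb P_0$, the matrices $X$ and $Y$ are independent.

**Assumption 1 (Many points).** $d\to\infty$ and $n/d\to\infty$.

**Remark 1.** Replacing $y_j$ by $\alpha y_j+\sqrt{1-\alpha^2}z'_j$, with fresh Gaussian noise, turns $\rho$ into $\alpha\rho$ and preserves $\mathbb P_0$. All the problems below therefore become easier as $\rho$ grows.

**Error criterion.** The overlap of two matrices is $u(Q,Q')=\operatorname{Tr}(Q^\top Q')/d$. On $G$ it equals $1-\|Q-Q'\|_F^2/(2d)$. An estimator $\hat Q\in G$ achieves *almost exact recovery* if $u(\hat Q,Q^*)\to1$ in probability, and *exact recovery* if $\hat Q=Q^*$ w.h.p. A test achieves *detection* if both of its error probabilities tend to zero.

**The threshold.** Set
$$
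s=\rho^2d,\qquad \ell=\log n,\qquad H=\begin{cases}d^2,&G=O(d),\\ d\log d,&G=\mathfrak S_d,\end{cases}\qquad D=\log H .
$$
The quantity $H$ measures the entropy of $G$. Define
$$
\mathcal I(s)=\min_{0\le\theta\le1}\Big\{(1-\theta)\ell+\frac{\theta(1+\theta)}2s\Big\}
=\begin{cases}s,&s\le2\ell/3,\\ \ell-\frac{(\ell-s/2)^2}{2s},&2\ell/3\le s\le2\ell,\\ \ell,&s\ge2\ell.\end{cases}
$$
The minimizer is $\theta(s)=\min\{1,(\ell/s-1/2)_+\}$. Up to logarithmic factors, $e^{\mathcal I(s)}$ will bound the information that survives the shuffle. We let $s_*$ be the solution in $[0,2\ell]$ of $\mathcal I(s)=\min(D,\ell)$, that is,
$$
s_*=\begin{cases}D,&\ell\ge3D/2,\\ 2\big(\sqrt{2\ell-D}-\sqrt{\ell-D}\big)^2,&D\le\ell\le3D/2,\\ 2\ell,&\ell\le D.\end{cases}
$$

## 3 Algorithm

### 3.1 Initialization with a thresholded Gram matrix

Fix a level $t>0$. For a unit vector $v$ and $y\in\mathbb R^d$, let
$$
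f(v,y)=\mathbf 1\{\langle v,y\rangle\ge t\}-\bar p(y),
$$
where $\bar p(y)$ is the probability that $\langle v,y\rangle\ge t$ when $v$ is uniform on the sphere. Put $p=\bar\Phi(t)$, so that $\mathbb E\,\bar p(y)=p$ for $y\sim N(0,I_d)$. Then $f$ has mean zero in each argument when the other is held fixed.

> **Algorithm 1 (Scan).** *Input:* $X,Y$, a level $t$ and a finite set $\mathcal N\subset G$.
> 1. For each $Q\in\mathcal N$, form the $n\times n$ matrix $W(Q)_{ij}=f(Q\hat x_i,y_j)$.
> 2. Compute $T(Q)=\sum_{i,j}W(Q)_{ij}$.
>
> *Output:* a maximizer $\hat Q$ of $T$ over $\mathcal N$.

The statistic $T$ does not depend on the order of the points.

**Computational complexity of Scan.** The cost is $|\mathcal N|$ times a polynomial in $n$ and $d$. We will have $|\mathcal N|=e^{O(H)}$.

### 3.2 Refinement with a power step

Let $G=\mathfrak S_d$. The matrix $W(\hat Q)^\top$ acts as a soft matching of the points, so a natural power step is to round $Y^\top W(\hat Q)^\top X$. However, $W(\hat Q)$ was built from the very columns that this step compares. We remove this self-interaction, as hollowing does for a Gram matrix, by hiding some columns first.

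> **Algorithm 2 (Refine).** *Input:* $X,Y$, a level $t$ and $\kappa\in(0,1)$.
> 1. For $r=1,\dots,\lceil\log^2d\rceil$:
>    - Draw independent uniform subsets $A_r,B_r\subset[d]$ of size $\lfloor\kappa d/2\rfloor$.
>    - Form $(X^r,Y^r)$ by replacing the columns $B_r$ of $X$ and $A_r$ of $Y$ with fresh standard Gaussian noise.
>    - Run Scan on $(X^r,Y^r)$ with $\mathcal N=\mathfrak S_d$. Let $W_r$ be its matrix at the maximizer.
>    - Compute $S^r=Y^\top W_r^\top X$ from the original $X,Y$.
> 2. Set $\tilde Q_{ab}=1$ if $S^r_{ab}>\|W_r\|_F\log^2d$ for every $r$ with $a\in A_r$ and $b\in B_r$. Otherwise set $\tilde Q_{ab}=0$.
>
> *Output:* $\tilde Q$.

**Computational complexity of Refine.** The cost is dominated by the $\lceil\log^2d\rceil$ calls to Scan.

## 4 Analysis of Scan

Fix $\eta\in(0,1)$ and $\kappa\in(0,\eta/20]$. Throughout this section we assume
$$
s\ge(1+\eta)s_*\qquad\text{and}\qquad ns/H\to\infty. \tag{4.1}
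$$

### 4.1 Choice of the parameters

By Lemma 3, we can choose $\mathcal N$ so that every $Q\in G$ has overlap at least $1-\kappa$ with some element of $\mathcal N$, and
$$\Lambda:=\log(2|\mathcal N|)\le CH.$$
Put $\bar s=(1-2\kappa)^2s$, so that $\bar s\ge(1+\eta/2)s_*$. There are two regimes.

- **Weak regime:** $(1+\eta/8)s_*\le2(1-\eta/8)\ell$. Using Remark 1, we lower $\rho$ until $\bar s=(1+\eta/8)s_*$.
- **Strong regime:** the opposite inequality holds. Then $\bar s\ge2(1+\eta/6)\ell$.

In both regimes, set
$$
\theta=\theta(\bar s),\qquad t=(1+\theta)\sqrt{\bar s},\qquad q=\bar\Phi\Big(\theta\sqrt{\bar s/(1-\rho^2)}\Big).
$$
In the strong regime, $\theta=0$, $q=1/2$ and $p\le e^{-\bar s/2}$.

In the weak regime, $s_*<2\ell$, so $\mathcal I(s_*)=D$. Lemma 2(a,b) gives $\bar s\asymp\log d$ and $\mathcal I(\bar s)\ge D+c\log d$. Since $\rho^2\bar s\to0$, the Gaussian tail bounds (B.1) give
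$$
q\ge c\,\bar s^{-1/2}e^{-\theta^2\bar s/2},\qquad p\le e^{-(1+\theta)^2\bar s/2}.
$$
By Lemma 2(c), the weak regime therefore satisfies
$$
\min(nq,\ q^2/p)\ge Hd^{c},\qquad p/q\le d^{-c},\qquad q\ge e^{-s}. \tag{4.2}
$$

### 4.2 Error decomposition

Neither algorithm depends on the order of the points, so we take $\pi^*=\mathrm{id}$ in the analysis. To cover the resampled data of Algorithm 2, we work in a slightly larger model:

> $(\ast)$ The pairs $(x_i,y_i)$ are i.i.d. and jointly Gaussian, with $N(0,I_d)$ marginals and $\mathbb E\,y_ix_i^\top=\rho\Gamma$, where $\|\Gamma\|\le1$.

Split $W(Q)$ into its diagonal and its hollowed part:
$$
T(Q)=\operatorname{Tr}W(Q)+T^{\rm off}(Q),\qquad T^{\rm off}(Q)=\sum_{i\ne j}f(Q\hat x_i,y_j).
$$
The first term is what an oracle who knows the matching would compute. The second is the price of not knowing it.

### 4.3 Control of the hollowed part

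Let $\psi(\lambda)=e^\lambda-1-\lambda$.

**Lemma 1.** *Let $v_1,\dots,v_k$ be uniform on the sphere and let $y_1,\dots,y_m$ be $N(0,I_d)$, all independent, with $k,m\le n$. If $\lambda>0$ and $np\,\psi(\lambda)\le1$, then*
$$
\mathbb E\max_{Q\in\mathcal N}\Big|\sum_{i\le k}\sum_{j\le m}f(Qv_i,y_j)\Big|\le\frac{\Lambda+4n^2p\,\psi(\lambda)}{\lambda}.
$$

*Proof.* Put $\xi(v)=\sum_jf(v,y_j)$. Given the $y_j$, the variables $\xi(Qv_i)$, $i\le k$, are i.i.d. and centered. Their law does not depend on $Q$. Define
$$
\phi_\pm=\mathbb E\big[e^{\pm\lambda\xi(v_1)}\mid y_1,\dots,y_m\big]-1,
$$
which is nonnegative by Jensen's inequality. For every $Q$, the conditional expectation of $\exp(\pm\lambda\sum_i\xi(Qv_i))$ is at most $e^{n\phi_\pm}$. Summing over $Q$ and the two signs, and using Jensen's inequality again, the conditional expectation of the maximum is at most
$$
\big(\Lambda+n\phi_++n\phi_-\big)/\lambda .
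$$

To bound $\mathbb E\phi_\pm$, condition on $v_1$ instead. The terms $f(v_1,y_j)$ are then i.i.d., centered and bounded by $1$. By rotation invariance their variance does not depend on $v_1$, and it is at most $p$. Hence $\mathbb Ee^{\pm\lambda\xi(v_1)}\le e^{np\psi(\lambda)}$, and $\mathbb E\phi_\pm\le2np\psi(\lambda)$. ∎

**Proposition 1.** *Under $(\ast)$,*
$$\mathbb E\max_{Q\in\mathcal N}|T^{\rm off}(Q)|=o(nq).$$
*In the weak regime the bound is $d^{-c}nq$. Under $\mathbb P_0$ the same bounds hold for $T$ itself.*

*Proof.* Let $S\subset[n]$ be a uniformly random subset. Then
$$
T^{\rm off}(Q)=4\,\mathbb E_S\sum_{i\in S}\sum_{j\notin S}f(Q\hat x_i,y_j).
$$
For fixed $S$, the families $(\hat x_i)_{i\in S}$ and $(y_j)_{j\notin S}$ are independent. So the expected maximum is at most four times the bound in Lemma 1. Under $\mathbb P_0$, Lemma 1 applies to $T$ directly. It remains to choose $\lambda$.

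In the weak regime, take $\lambda=\min\{1,\sqrt{\Lambda/(n^2p)}\}$. Then $\psi(\lambda)\le\lambda^2$, and $np\lambda^2\le\Lambda/n\le1$ by (4.2). The bound in Lemma 1 is at most $5(\Lambda+n\sqrt{p\Lambda})$, which is at most $d^{-c}nq$ by (4.2).

In the strong regime, take $\lambda=\bar s/2-\ell\ge cs$. Then $np\psi(\lambda)\le1$, and the bound is at most $(\Lambda+4n)/(cs)$. This is $o(n)$ by (4.1) and because $s\to\infty$. ∎

### 4.4 Oracle term

**Proposition 2.** *Assume $(\ast)$.*

1. *If $Q_0\in G$ is deterministic and $u(Q_0,\Gamma)\ge1-\kappa$, then $\operatorname{Tr}W(Q_0)\ge nq/3$ w.h.p. In the weak regime the failure probability is at most $d^{-c}$.*
2. *If $\Gamma=Q^*\in G$, then w.h.p. every $Q\in\mathcal N$ with $u(Q,Q^*)\le1-4\kappa$ satisfies $\operatorname{Tr}W(Q)\le nq/8$.*

*Proof.* We have
$$\operatorname{Tr}W(Q)=N(Q)-\sum_i\bar p(y_i),$$
where $N(Q)$ is binomial with parameters $n$ and $q_Q=\mathbb P(\langle Q\hat x_1,y_1\rangle\ge t)$.

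Given $x_1$, the variable $\langle Q\hat x_1,y_1\rangle$ is Gaussian with mean $\rho\,x_1^\top Q^\top\Gamma x_1/\|x_1\|$. Its variance lies in $[1-\rho^2,1]$, and equals $1-\rho^2$ if $\Gamma$ is orthogonal. By (B.3), the mean is within $\kappa\sqrt s$ of $u(Q,\Gamma)\sqrt s$, except with probability $4e^{-cd}$.

*Part 1.* Outside the exceptional event, the mean is at least $\sqrt{\bar s}$. Hence $q_{Q_0}\ge(1-o(1))q$. Chernoff's bound gives $N(Q_0)\ge nq/2$ with probability at least $1-e^{-cnq}$. Markov's inequality gives $\sum_i\bar p(y_i)\le nq/6$ with probability at least $1-6p/q$. The claim follows from the estimates of Section 4.1.

*Part 2.* Outside the exceptional event, the mean is at most $\sqrt{\bar s}-\kappa\sqrt s$. By (B.1),
$$
q_Q\le q\,e^{-\kappa^2s/2}+4e^{-cd}\le Cq\,e^{-cs}.
$$
The last step uses $q=1/2$ and $s\le d$ in the strong regime. In the weak regime it uses $q\ge e^{-s}$ and $s=o(d)$. Therefore
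$$
\mathbb P\big(N(Q)\ge nq/8\big)\le(8e\,q_Q/q)^{nq/8}\le e^{-c\,snq}.
$$
In both regimes $\Lambda=o(snq)$, so a union bound over $\mathcal N$ concludes. ∎

### 4.5 Application to alignment and detection

**Theorem 1.** *Let $G$ be $O(d)$ or $\mathfrak S_d$. Suppose that Assumption 1 holds, that $\rho^2d\ge(1+\eta)s_*$ for a fixed $\eta\in(0,1)$, and that $n\rho^2d/H\to\infty$. Then almost exact recovery of $Q^*$ and detection are both achievable, uniformly in $(Q^*,\pi^*)$.*

*Proof.* Choose $Q_0\in\mathcal N$ with $u(Q_0,Q^*)\ge1-\kappa$. By Propositions 1 and 2, w.h.p.
$$
T(Q_0)\ge\big(\tfrac13-o(1)\big)nq,\qquad \max_{Q\in\mathcal N:\ u(Q,Q^*)\le1-4\kappa}T(Q)\le\big(\tfrac18+o(1)\big)nq .
$$
So $u(\hat Q,Q^*)>1-4\kappa$ w.h.p. This holds for every small fixed $\kappa$, uniformly in $(Q^*,\pi^*)$. Letting $\kappa\to0$ slowly enough gives almost exact recovery.

Under $\mathbb P_0$, Proposition 1 gives $\max_{\mathcal N}T=o(nq)$ w.h.p. The test that rejects $\mathbb P_0$ when $T(\hat Q)\ge nq/4$ therefore achieves detection. ∎

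**Remark 2.** Since $s_*\ge\log d$, the condition $ns/H\to\infty$ follows from the other hypotheses when $G=\mathfrak S_d$. It also follows when $G=O(d)$ and $n\log n\gg d^2$.

## 5 Analysis of Refine

**Theorem 2.** *Let $G=\mathfrak S_d$, $d\to\infty$ and $n\ge d^{1+\gamma}$ for a fixed $\gamma>0$. If $\rho^2d\ge(1+\eta)s_*$ for a fixed $\eta>0$, then exact recovery of $Q^*$ is achievable, uniformly in $(Q^*,\pi^*)$.*

*Proof.* We have $\ell-D\ge c\ell$. Hence either $s_*\le2\ell/3$, or $(\ell-s_*/2)^2=2s_*(\ell-D)\ge c\ell^2$. In both cases $s_*\le2(1-c)\ell$, with $c$ depending only on $\gamma$. After decreasing $\eta$ we are in the weak regime. We run Refine with the parameters of Section 4.1.

**Quality of the weights.** Given $A_r$ and $B_r$, the data $(X^r,Y^r)$ follow $(\ast)$. The matrix $\Gamma$ is $Q^*$ with the rows $A_r$ and the columns $B_r$ set to zero, so $u(Q^*,\Gamma)\ge1-\kappa$.

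Apply Proposition 1, Proposition 2(1) and Markov's inequality to these data. With probability $1-O(\log^{-3}d)$,
$$
\max_Q|T^{\rm off}(Q)|\le\frac{nq}{20},\qquad \operatorname{Tr}W(Q^*)\ge\frac{nq}3,\qquad \sum_j\bar p(y_j^r)\le np\log^3d .
$$
W.h.p. this holds for all $r$.

Let $T_r$ be the sum of the entries of $W_r$, which is the maximum of $T$. Then
$$
\operatorname{Tr}W_r\ge T(Q^*)-\frac{nq}{20}\ge\frac{nq}5,\qquad T_r\le2\operatorname{Tr}W_r .
$$
Moreover $f^2\le|f|\le f+2\bar p$, so
$$
\|W_r\|_F^2\le2\operatorname{Tr}W_r+2n^2p\log^3d .
$$
By (4.2), and because $\rho^2H\ge1$,
$$
\frac{(\rho\operatorname{Tr}W_r)^2}{\|W_r\|_F^2}\ge c\,\rho^2\min\Big(nq,\frac{q^2}{p\log^3d}\Big)\ge d^{c}. \tag{5.1}
$$

**True pairs.** Suppose $Q^*_{ab}=1$, $a\in A_r$ and $b\in B_r$. The pair of columns $(X_{:b},Y_{:a})$ is then independent of $(X^r,Y^r)$. Given $W_r$, the entry
$$S^r_{ab}=X_{:b}^\top W_rY_{:a}$$
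is a Gaussian quadratic form with mean $\rho\operatorname{Tr}W_r$. By (B.2), it deviates from its mean by more than $\|W_r\|_F\log^2d$ with probability at most $2e^{-c\log^2d}$. By (5.1) and a union bound over $(a,b,r)$, w.h.p. every true pair is accepted.

**False pairs.** Suppose $Q^*_{ab}=0$, and define $a',b'$ by $Q^*_{a'b}=Q^*_{ab'}=1$. A given round has $a,a'\in A_r$ and $b,b'\in B_r$ with probability at least $c$. So w.h.p. every false pair has such a round.

In that round, $X_{:b}$, $Y_{:a}$ and $W_r$ are independent, and $S^r_{ab}$ is conditionally centered. The same deviation bound and union bound show that w.h.p. every false pair is rejected. ∎

## 6 Minimax lower bound

We place uniform priors on $Q^*$ and $\pi^*$. The resulting bounds also hold in the worst case.

**Theorem 3.** *Let $G$ be $O(d)$ or $\mathfrak S_d$, suppose that Assumption 1 holds, and fix $\eta\in(0,1)$.*

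1. *If $\rho^2d\le(1-\eta)s_*$, or if $n\rho^2d/H\to0$, then $u(\hat Q,Q^*)\to0$ in probability for every estimator $\hat Q\in G$.*
2. *If $\rho^2d\le(1-\eta)s_*$, then $\mathrm{TV}(\mathbb P_1,\mathbb P_0)\to0$.*
3. *If $G=O(d)$ and $n\rho^2/d=O(1)$, then almost exact recovery is impossible.*

**Remark 3.** For $G=O(d)$ we have $ns/H=n\rho^2/d$. Theorems 1 and 3 thus characterize almost exact recovery of the rotation under Assumption 1, up to a factor $1+o(1)$ in $s_*$. When $n\log n\gg d^2$, the optimal overlap jumps from $0$ to $1$ at $s_*$.

**Remark 4.** For $G=O(d)$, the detection results also hold if only the Gram matrices $XX^\top$ and $YY^\top$ are observed, as in the dot-product model of Wang et al. (2022). Indeed, these determine $X$ and $Y$ up to rotations. Rotating each cloud independently and uniformly preserves both $\mathbb P_0$ and $\mathbb P_1$.

The main quantity is
$$\mathcal K=\mathrm{KL}(\mathbb P_Q\,\|\,\mathbb P_0),$$
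which does not depend on $Q$ by rotation invariance.

**Proposition 3.** *If $s\le(1-\eta)s_*$, then $\mathcal K\le Hd^{-c}$.*

### 6.1 Proof of Proposition 3

The idea is to reveal the few pairs that stand out from all their competitors, and to average over the matching of the others.

By Remark 1 we may assume $s=(1-\eta)s_*$. Then $s\le4\log d$ and $\rho^4d\to0$. Lemma 2(b), applied between $s$ and $(1-\eta/2)s_*$, gives
$$
\mathcal I(s)\le\min(D,\ell)-c\log d. \tag{6.1}
$$

**Step 1: averaging over the matching.** Let $\mathsf P_0$ be the law of two independent $N(0,I_d)$ vectors. Let $L_Q$ be the density, with respect to $\mathsf P_0$, of a pair $(x,\rho Qx+\sqrt{1-\rho^2}z)$. For a kernel $K\ge0$ and $N$ points on each side, put
$$
\mathcal L[K]=\frac1{N!}\sum_\pi\prod_{i=1}^NK(x_i,y_{\pi(i)}).
$$
With $N=n$, the likelihood ratio $d\mathbb P_Q/d\mathbb P_0$ is $\mathcal L_Q:=\mathcal L[L_Q]$.

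Let $R=Q'^\top Q$, and suppose $0\le K\le L_Q$ and $0\le K'\le L_{Q'}$. Lemma 4 bounds $\mathbb E_0\,\mathcal L[K]\mathcal L[K']$ in terms of numbers $a_k$, where $a_1=\mathbb E_{\mathsf P_0}KK'$ and $a_k\le(1-\rho^{2k})^{-d}$. The terms with $k\ge2$ contribute $O(\rho^4d)=o(1)$ to the exponent. Hence, uniformly in $N$,
$$
\mathbb E_0\,\mathcal L[K]\mathcal L[K']\le\exp\big((\mathbb E_{\mathsf P_0}KK'-1)_++o(1)\big). \tag{6.2}
$$
Expanding the logarithm of the determinant in Lemma 4 also gives
$$
\mathbb E_{\mathsf P_0}L_QL_{Q'}=\det(I-\rho^2R)^{-1}\le\exp\big(\rho^2\operatorname{Tr}R+\rho^4d\big). \tag{6.3}
$$

If $s\le2\ell/3$, these bounds give $\mathcal K\le\log\mathbb E_0\mathcal L_I^2\le Ce^s=Ce^{\mathcal I(s)}$, and (6.1) concludes. From now on, assume $s>2\ell/3$. Then $\ell=O(\log d)$, and $\theta:=\theta(s)\ge\eta/2$ by Lemma 2(b).

**Step 2: exceptional pairs are rare.** Write $L=L_I$ and $\mathsf P=L\cdot\mathsf P_0$. In the coordinates $(x\pm y)/\sqrt2$, one finds that under $\mathsf P$,
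$$
\log L=-\tfrac d2\log(1-\rho^2)+\tfrac\rho2\big(\|g\|^2-\|g'\|^2\big),
$$
where $g,g'$ are independent $N(0,I_d)$ vectors. Therefore
$$
Z:=n^{1-\theta}\,\mathbb E_{\mathsf P}L^\theta=n^{1-\theta}(1-\rho^2)^{-\theta d/2}(1-\theta^2\rho^2)^{-d/2}=e^{\mathcal I(s)+o(1)} .
$$
Call a pair *exceptional* if $L>n$, and let $w=\mathsf P(L>n)$. Comparing each integrand with $(L/n)^\theta$ gives
$$
nw\le Z,\qquad \mathbb E_{\mathsf P}\big[L\,\mathbf 1_{L\le n}\big]\le Z,\qquad n\,\mathbb E_{\mathsf P}\big[\mathbf 1_{L>n}\log(L/n)\big]\le Z/\theta. \tag{6.4}
$$
In particular, $w\to0$ by (6.1).

**Step 3: revealing the exceptional pairs.** Write $\mathsf P=(1-w)\mathsf P_-+w\mathsf P_+$, where $\mathsf P_-$ and $\mathsf P_+$ are the laws conditioned on $L\le n$ and on $L>n$. Let $\mathrm{Sh}$ denote the operation of permuting the $x$'s and the $y$'s independently and uniformly.

The law $\mathbb P_I$ is the mixture, over $m\sim\mathrm{Bin}(n,w)$, of
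$$\mathrm{Sh}\big(\mathsf P_-^{\otimes(n-m)}\otimes\mathsf P_+^{\otimes m}\big).$$
Shuffling the first $n-m$ pairs among themselves beforehand does not change this law. By convexity and data processing,
$$
\mathcal K\le\max_{N\le n}\mathrm{KL}\big(\mathrm{Sh}(\mathsf P_-^{\otimes N})\,\|\,\mathsf P_0^{\otimes N}\big)+nw\,\mathrm{KL}(\mathsf P_+\|\mathsf P_0).
$$

The density of $\mathrm{Sh}(\mathsf P_-^{\otimes N})$ is $(1-w)^{-N}\mathcal L[L\mathbf 1_{L\le n}]$. A KL divergence is at most the logarithm of the second moment of the density. So by (6.2) and (6.4), the first term is at most
$$
2n\log\frac1{1-w}+Z+o(1)\le CZ .
$$
The second term equals
$$
n\,\mathbb E_{\mathsf P}\big[\mathbf 1_{L>n}\log(L/n)\big]+2nw\ell+nw\log\frac1{nw},
$$
which is at most $Z/\theta+2Z\ell+1$.

**Conclusion.** We obtain $\mathcal K\le Ce^{\mathcal I(s)}\log d$, which is at most $Hd^{-c}$ by (6.1). ∎

### 6.2 Proof of Theorem 3

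**Step 1: recovery.** The KL divergence between the law of $(Q^*,X,Y)$ and $\mu\otimes\mathbb P_0$ equals $\mathcal K$. Under $\mu\otimes\mathbb P_0$, the matrix $\hat Q^\top Q^*$ has law $\mu$. Data processing for the event $\{u(\hat Q,Q^*)\ge\delta\}$ gives Fano's inequality:
$$
\mathbb P\big(u(\hat Q,Q^*)\ge\delta\big)\le\frac{\mathcal K+\log2}{-\log\mu(\operatorname{Tr}Q\ge\delta d)}. \tag{6.5}
$$
Revealing the matching also gives
$$
\mathcal K\le-\tfrac{nd}2\log(1-\rho^2). \tag{6.6}
$$
If $ns=O(H)$, then $\rho\to0$ by Assumption 1, and (6.6) yields $\mathcal K\le ns$.

Under either hypothesis of part 1, we thus have $\mathcal K=o(H)$. By Lemma 3(b), the right side of (6.5) tends to zero for every fixed $\delta>0$. Overlaps in $\mathfrak S_d$ are nonnegative. For $O(d)$, we apply the same bound to $-\hat Q$. This proves part 1.

In part 3 we have $\mathcal K\le Cd^2$. By Lemma 3(c), the right side of (6.5) is at most $1/2$ for some fixed $\delta<1$. This proves part 3.

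**Step 2: truncation.** For part 2, assume again that $s=(1-\eta)s_*$. Put $\Delta=\sqrt{(\mathcal K+1)H}$, which is $o(H)$ by Proposition 3. Define
$$
\tilde{\mathcal L}_Q=\mathcal L_Q\,\mathbf 1\{\log\mathcal L_Q\le\Delta\},\qquad \tilde{\mathcal L}=\int\tilde{\mathcal L}_Q\,d\mu(Q).
$$
Under $\mathbb P_Q$, the positive part of $\log\mathcal L_Q$ has mean at most $\mathcal K+1$. By Markov's inequality,
$$\mathbb E_0\tilde{\mathcal L}\ge1-(\mathcal K+1)/\Delta=1-o(1).$$

**Step 3: second moment.** Let $Q,Q'$ be independent with law $\mu$, and put $\tau=\operatorname{Tr}(Q'^\top Q)$.

On the event $\{\tau>d/8\}$ we use $\mathbb E_0\tilde{\mathcal L}_Q\tilde{\mathcal L}_{Q'}\le e^\Delta$. By Lemma 3(b), this event contributes at most $e^{\Delta-cH}=o(1)$ to $\mathbb E_0\tilde{\mathcal L}^2$.

For $0\le\tau\le d/8$, convexity and $s\le4\log d$ give
$$
e^{\rho^2\tau}\le1+\frac{8\tau}d\,e^{s/8}\le1+\frac{8\tau}{\sqrt d}.
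$$
By (6.2) and (6.3), there is therefore a sequence $\epsilon_d\to0$ such that, for all $\tau\le d/8$,
$$
\mathbb E_0\tilde{\mathcal L}_Q\tilde{\mathcal L}_{Q'}\le\mathbb E_0\mathcal L_Q\mathcal L_{Q'}\le e^{\epsilon_d(1+\tau_+)} .
$$
Lemma 3(b) gives $\mathbb Ee^{\tau_+}\le C$. By Jensen's inequality, the event $\{\tau\le d/8\}$ contributes at most $(eC)^{\epsilon_d}=1+o(1)$.

**Conclusion.** We have $\mathbb E_0\tilde{\mathcal L}=1-o(1)$ and $\mathbb E_0\tilde{\mathcal L}^2\le1+o(1)$. Hence $\tilde{\mathcal L}\to1$ in $L^2(\mathbb P_0)$. The ratio $d\mathbb P_1/d\mathbb P_0$ dominates $\tilde{\mathcal L}$ and has mean one, so it tends to $1$ in $L^1(\mathbb P_0)$. This proves part 2. ∎

**Remark 5.** Let $G=O(d)$. In the ranges excluded by Assumption 1, almost exact recovery requires $\rho\to1$. To see this, suppose that $\rho$ stays away from $1$. For fixed $d\ge2$, Lemma 4 shows that $\mathcal K=O(1)$ uniformly in $n$. For $d\to\infty$ and $n=O(d)$, (6.6) shows that $\mathcal K=O(d^2)$. In both cases (6.5) applies with $\delta$ close to $1$.

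## 7 Conclusion and future work

We determined when two correlated Gaussian point clouds can be aligned in the range $1\ll d\ll n$. Once $n\ge d^{2+\Omega(1)}$, the rotation is recoverable strictly before the matching. Once $n\ge d^3$, its threshold no longer depends on $n$. The same picture holds for the short side of a doubly shuffled matrix, where recovery is exact.

Some questions remain. For $G=O(d)$ and $d^2\gtrsim n\log n$, our impossibility result for detection holds but we do not claim that it is sharp. We have not determined the optimal rate of convergence above the threshold. Finally, our estimators search over a net of the group, and the results of Li (2025) suggest that no polynomial-time method reaches $s_*$ in general.

---

# Supplementary Material

## A Useful inequalities

**Lemma 2.** *The following hold.*

(a) $\log d\le s_*\le2\min(\ell,D)\le4\log d$.

(b) *If $\epsilon\in(0,1)$ and $0<s_1\le s_2\le2(1-\epsilon)\ell$, then $\theta(s_2)\ge\epsilon/2$ and*
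$$\mathcal I(s_2)-\mathcal I(s_1)\ge\epsilon(s_2-s_1)/4.$$

(c) *If $0<s\le2\ell$ and $\theta=\theta(s)$, then both $\ell-\theta^2s/2$ and $(1+\theta)^2s/2-\theta^2s$ are at least $\mathcal I(s)$.*

*Proof.* (a) Since $\mathcal I(s)\le s$, we have $s_*\ge\min(\ell,D)\ge\log d$. By definition $s_*\le2\ell$. The bound $s_*\le2D$ is immediate in the two outer cases of the formula for $s_*$. In the middle case it follows from $\sqrt{2\ell-D}\le\sqrt D+\sqrt{\ell-D}$.

(b) We have $\ell/s_2-1/2\ge\epsilon/2$. Using $\theta(s_2)$ as a candidate in the minimum that defines $\mathcal I(s_1)$ gives
$$\mathcal I(s_1)\le\mathcal I(s_2)-(s_2-s_1)\,\theta(s_2)/2.$$

(c) If $\theta<1$, then $\ell=s(\theta+1/2)$, and all three quantities equal $s(1+2\theta-\theta^2)/2$. If $\theta=1$, then $\ell\ge3s/2$ and $\mathcal I(s)=s$, and the claim is immediate. ∎

**Lemma 3.** *The following hold.*

(a) *For fixed $\kappa>0$, there is $\mathcal N\subset G$ with $\log|\mathcal N|\le CH$ such that every element of $G$ has overlap at least $1-\kappa$ with an element of $\mathcal N$.*

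(b) *For fixed $\delta>0$, $\mu(\operatorname{Tr}Q\ge\delta d)\le e^{-cH}$. Moreover, $\int e^{(\operatorname{Tr}Q)_+}d\mu\le C$.*

(c) *For $G=O(d)$ and $0<\kappa\le1/4$,*
$$\mu\big(\operatorname{Tr}Q\ge(1-\kappa)d\big)\le2^d(4\kappa)^{d(d-2)/8}.$$

*Proof.* (a) For $\mathfrak S_d$, take the whole group. The group $O(d)$ lies in the Frobenius ball of radius $\sqrt d$. A maximal $\sqrt{2\kappa d}$-separated subset therefore has at most $(1+\sqrt{2/\kappa})^{d^2}$ elements, and it has the required property.

(b) For $\mathfrak S_d$, the trace counts fixed points, and a union bound gives $\mu(\operatorname{Tr}Q\ge k)\le1/k!$.

For $O(d)$ we use Meckes (2019, Theorem 5.17). On each of the two components of $O(d)$, a function that is $B$-Lipschitz for $\|\cdot\|_F$ exceeds its mean by $r$ with probability at most $e^{-(d-2)r^2/(24B^2)}$. The trace is $\sqrt d$-Lipschitz and has mean zero on each component. So $\mu(\operatorname{Tr}Q\ge r)\le e^{-r^2/48}$.

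Both claims follow from these tail bounds.

(c) On this event, at least $\lceil d/2\rceil$ diagonal entries are at least $1-2\kappa$. Fix their indices, in at most $2^d$ ways, and expose the corresponding columns one at a time. Each is conditionally uniform on the unit sphere of a subspace of dimension $m\ge d/2$.

A coordinate of such a vector is at least $a>0$ with probability at most $(1-a^2)^{(m-1)/2}$. For $a=1-2\kappa$, this is at most $(4\kappa)^{(d-2)/4}$. Multiplying these bounds gives the claim. ∎

**Lemma 4.** *For kernels $K,K'\ge0$, put*
$$
a_k=\mathbb E_0\prod_{i=1}^kK(x_i,y_i)K'(x_{i+1},y_i),\qquad x_{k+1}=x_1 .
$$
*Then, for every $N$,*
$$
\mathbb E_0\,\mathcal L[K]\mathcal L[K']\le\exp\Big(\sum_{k\ge1}\frac{(a_k-1)_+}k\Big).
$$
*Each $a_k$ is nondecreasing in $K$ and $K'$. For $K=L_Q$, $K'=L_{Q'}$ and $R=Q'^\top Q$,*
$$
a_k=\det(I-\rho^{2k}R^k)^{-1}\le(1-\rho^{2k})^{-d}.
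$$

*Proof.* The union of two matchings splits into alternating cycles, and these involve disjoint variables. Hence
$$\mathbb E_0\,\mathcal L[K]\mathcal L[K']=\mathbb E\prod_ka_k^{N_k},$$
where $N_k$ is the number of $k$-cycles of a uniform permutation of $[N]$.

Bound $a_k$ by $1+b_k$, with $b_k=(a_k-1)_+$, and expand each power by the binomial theorem. Counting the permutations that contain prescribed cycles gives
$$
\mathbb E\prod_k\binom{N_k}{m_k}=\mathbf 1\Big\{\sum_kkm_k\le N\Big\}\prod_k\frac1{k^{m_k}m_k!}.
$$
Summing over $(m_k)$ yields at most $\exp(\sum_kb_k/k)$. Monotonicity is clear from the definition of $a_k$.

With respect to the standard Gaussian measure, $L_Q(x,\cdot)$ is the density of $N(\rho Qx,(1-\rho^2)I)$. Likewise, $L_{Q'}(\cdot,y)$ is the density of $N(\rho Q'^\top y,(1-\rho^2)I)$. Composing $2k$ alternating steps sends $x$ to $N(\rho^{2k}R^kx,(1-\rho^{4k})I)$.

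If $g_k(x,\cdot)$ is the Lebesgue density of this law, then $a_k=\int g_k(x,x)\,dx$. The substitution $x\mapsto(I-\rho^{2k}R^k)x$ gives the determinant formula. The final bound holds because the eigenvalues of $R$ have modulus one. ∎

## B Concentration inequalities

We use the following standard Gaussian tail bounds. For $a,b\ge0$,
$$
\frac{c\,e^{-a^2/2}}{1+a}\le\bar\Phi(a)\le e^{-a^2/2},\qquad \bar\Phi(a+b)\le e^{-b^2/2}\,\bar\Phi(a). \tag{B.1}
$$

The Hanson–Wright inequality (Vershynin, 2018, Theorem 6.2.1) states that, for a standard Gaussian vector $g$ and a square matrix $M$,
$$
\mathbb P\big(|g^\top Mg-\operatorname{Tr}M|>r\big)\le2\exp\Big(-c\min\Big\{\frac{r^2}{\|M\|_F^2},\frac r{\|M\|}\Big\}\Big). \tag{B.2}
$$
In Section 5 we apply it to $X_{:b}^\top W_rY_{:a}$. This is a quadratic form in a standard Gaussian vector of $\mathbb R^{2n}$, with $\|M\|\le\|M\|_F=\|W_r\|_F$.

Finally, let $\|R\|\le1$, $x\sim N(0,I_d)$ and $\kappa\in(0,1)$. Applying (B.2) to $M=R$ and to $M=I$, with $r=\kappa d/4$, gives
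$$
\mathbb P\Big(\Big|\frac{x^\top Rx}{\|x\|\sqrt d}-\frac{\operatorname{Tr}R}d\Big|>\kappa\Big)\le4e^{-c\kappa^2d}. \tag{B.3}
$$
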